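# Sharp Gross–Pitaevskii asymptotics in the joint limit of large systems and low temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ path-repellent Brownian motions in a trap at inverse temperature $\beta$, Adams, Mukherjee and Vogel proved that the two iterated limits $N\to\infty$, $\beta\to\infty$ of the free energy agree and equal the Gross–Pitaevskii formula. We determine the partition function of this model up to a factor $1+o(1)$ as $N$ and $\beta$ diverge at arbitrary relative speed, for every non-negative integrable pair potential. In particular, the joint limit exists. Under a second moment condition we also identify the corrections of order $1/\beta$ and $1/N$. We then compute the large system limit of the canonical ensemble model at fixed positive temperature, which these authors state as an open problem, and show that this model too has a joint limit.

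## 1. Introduction

The aim of this article is to sharpen the main theorem of [AMV] and to solve a problem left open there. We begin with the model; its interpretation and the related literature are discussed in Section 3.

Let $d\in\{2,3\}$, and let $B^{(1)},\dots,B^{(N)}$ be independent Brownian motions in $\mathbb R^d$ with generator $\Delta$, started at the origin. We write $\mathbb P$ for the law of one motion on $[0,\beta]$, and $\mu_i=\beta^{-1}\int_0^\beta\delta_{B^{(i)}_s}ds$ for the occupation measures. Given a trap $W\ge0$ and a pair potential $v\ge0$, put $v_N(x)=N^{d-1}v(N|x|)$. The *Hartree model* is defined by
$$
\mathscr K_{N,\beta}=\beta\sum_{i<j}\langle\mu_i,v_N*\mu_j\rangle+\beta\sum_i\langle W,\mu_i\rangle,\qquad \mathbf F(\beta,N)=\log\mathbb E\big[e^{-\mathscr K_{N,\beta}}\big].\tag{1.1}
$$
Under suitable assumptions, Adams, Bru and König [ABK06a, ABK06b] identified the limits
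$$
\chi_N^\otimes=-\lim_{\beta\to\infty}\frac{\mathbf F(\beta,N)}{\beta N},\qquad \chi^\otimes(\beta)=-\lim_{N\to\infty}\frac{\mathbf F(\beta,N)}{\beta N}.\tag{1.2}
$$
The first is the lowest energy per particle of a product state $h_1\otimes\dots\otimes h_N$. They also showed that, as $N\to\infty$, it converges to the Gross–Pitaevskii formula
$$
\chi^{\rm GP}_\alpha=\inf_{\phi\in H^1,\ \|\phi\|_2=1}\Big(\|\nabla\phi\|_2^2+\langle W,\phi^2\rangle+4\pi\alpha\|\phi\|_4^4\Big)\tag{1.3}
$$
with $\alpha=\alpha_{\rm B}=\frac1{8\pi}\int v(|x|)dx$. Confirming their conjecture, [AMV, Theorem 2.2] states that
$$
\lim_{\beta\to\infty}\chi^\otimes(\beta)=\lim_{N\to\infty}\chi_N^\otimes=\chi^{\rm GP}_{\alpha_{\rm B}}\tag{1.4}
$$
for continuous $v$ with $v(|\cdot|)\in L^1\cap L^2$.

The identity (1.4) gives no information along a prescribed sequence $\beta=\beta_N$, and it comes with no rate. Our first result, Theorem 2.2, determines the unnormalized quantity $\mathbf F(\beta,N)$ up to $o(1)$ along every sequence with $\beta\wedge N\to\infty$. If $v$ has a second moment, it also gives
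$$
-\frac{\mathbf F(\beta,N)}{\beta N}=\chi^{\rm GP}_{\alpha_{\rm B}}-\frac{\log\big(\phi(0)\|\phi\|_1\big)}{\beta}-\frac{4\pi\alpha_{\rm B}\|\phi\|_4^4}{N}+O\big(\beta^{-2}+N^{-2}\big),\tag{1.5}
$$
where $\phi$ is the minimizer in (1.3).

*The canonical ensemble model.* In [AMV, Section 3.4], (1.4) is presented as a step towards the same statement for the trace of $e^{-\beta\mathscr H_N}$, where $\mathscr H_N$ is the $N$-particle Hamiltonian in the Gross–Pitaevskii scaling. The limit $N\to\infty$ of this free energy at fixed $\beta$ is stated there as an open problem. Our second result, Theorem 2.4, identifies that limit and shows that the convergence is uniform down to zero temperature.

## 2. Main results

### 2.1. The Hartree model in the joint limit

**Assumption 2.1.**

- $W:\mathbb R^d\to[0,\infty]$ is measurable and tends to $\infty$ at infinity. The set $D=\{W<\infty\}$ is open, connected and contains $0$, and $W$ is locally bounded on $D$.
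- $v:[0,\infty)\to[0,\infty]$ is measurable, and $g:=8\pi\alpha_{\rm B}=\int v(|x|)dx\in(0,\infty)$.

Let $h=-\Delta+W$ be the operator on $L^2(D)$ with form domain $\{\psi\in H^1(\mathbb R^d):\langle W,|\psi|^2\rangle<\infty\}$. It has compact resolvent. For $\alpha>0$, (1.3) has a unique non-negative minimizer $\phi$. This is the non-degenerate ground state, with eigenvalue $0$, of
$$
A=h+8\pi\alpha\phi^2-\lambda,\qquad \lambda=\chi^{\rm GP}_\alpha+4\pi\alpha\|\phi\|_4^4 .
$$
In this subsection and in Section 4 we take $\alpha=\alpha_{\rm B}$.

Let $A^{-1}$ be the inverse of $A$ on $\phi^\perp$, extended by zero, and put $\mathcal C=2\phi A^{-1}\phi$, where $\phi$ acts by multiplication. Since $0\le\mathcal C\le C\phi(1-\Delta)^{-1}\phi$, $\phi\in L^2\cap L^\infty$ and $d\le3$, the operator $\mathcal C$ is Hilbert–Schmidt. In terms of its eigenvalues $s_a$, the Carleman–Fredholm determinant is $\det_2(1+g\mathcal C)=\prod_a(1+gs_a)e^{-gs_a}$.

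For the law $q$ of a single path with occupation measure $\mu$, let $\rho_q=E_q[\mu]$, and let $H$ denote relative entropy. With $w_N=(N-1)v_N$ and $w_\infty=g\delta_0$, define for $2\le N\le\infty$
$$
\chi(\beta,N)=\inf_q\Big[\frac1\beta H(q|\mathbb P)+\langle W,\rho_q\rangle+\frac12\langle\rho_q,w_N*\rho_q\rangle\Big].\tag{2.1}
$$
Finally, $\widehat{\mathbb P}_{N,\beta}$ is the probability measure proportional to $e^{-\mathscr K_{N,\beta}}d\mathbb P^{\otimes N}$.

**Theorem 2.2.** *Let Assumption 2.1 hold. There are $N_0$ and $C$, depending only on $d$, $W$ and $v$, such that the following holds.*

*(i) For all $N\ge N_0$ and $\beta\ge1$, the infimum in (2.1) is attained, and every minimizer $q$ satisfies*
$$
0\le\mathbf F(\beta,N)+\beta N\chi(\beta,N)\le C,\qquad H\big(\widehat{\mathbb P}_{N,\beta}\,|\,q^{\otimes N}\big)\le C .
$$

*(ii) As $\beta\wedge N\to\infty$,*
$$
\mathbb E\big[e^{-\mathscr K_{N,\beta}}\big]=(1+o(1))\,{\det}_2(1+g\mathcal C)^{-1/2}\,e^{-\beta N\chi(\beta,N)} .
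$$

*(iii) As $N\to\infty$, $-\mathbf F(\beta,N)/(\beta N)\to\chi(\beta,\infty)$ uniformly in $\beta\ge1$. Moreover,*
$$
\lim_{\beta\wedge N\to\infty}\frac{\mathbf F(\beta,N)}{\beta N}=-\chi^{\rm GP}_{\alpha_{\rm B}} .
$$

*(iv) If $\int|x|^2v(|x|)dx<\infty$, then (1.5) holds uniformly in $\beta\ge1$ and $N\ge N_0$.*

### 2.2. The canonical ensemble model at positive temperature

**Assumption 2.3.** The trap is as in Assumption 2.1, and $\int e^{-tW}dx<\infty$ for all $t>0$. The function $v:[0,\infty)\to[0,\infty]$ is measurable and may have a hard core. One of the following holds.

- $d=3$, $v(|\cdot|)$ is integrable outside some ball and has scattering length $\alpha>0$, and $\tilde v_N(x)=N^2v(N|x|)$.
- $d=2$, $v$ has finite range and is not a.e. zero, and $\tilde v_N(x)=r_N^{-2}v(|x|/r_N)$, where $N^{-1}\log(1/r_N)\to1/(2\alpha)$ for some $\alpha\in(0,\infty)$.

We define $\mathscr H_N=\sum_ih_i+\sum_{i<j}\tilde v_N(x_i-x_j)$ by its quadratic form. As in [AMV], no symmetry is imposed. Put
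$$
f_N(\beta)=-\frac1{\beta N}\log\operatorname{Tr}e^{-\beta\mathscr H_N},\qquad
\chi^{\rm can}(\beta)=\inf_\gamma\Big[\operatorname{Tr}h\gamma+4\pi\alpha\|\rho_\gamma\|_2^2-\frac1\beta\mathsf S(\gamma)\Big].\tag{2.2}
$$
Here $\gamma\ge0$ ranges over operators on $L^2(D)$ with $\operatorname{Tr}\gamma=1$ and $\operatorname{Tr}h\gamma<\infty$. The function $\rho_\gamma$ is the density of $\gamma$, and $\mathsf S(\gamma)=-\operatorname{Tr}\gamma\log\gamma$.

**Theorem 2.4.** *Let Assumption 2.3 hold. Then $f_N\to\chi^{\rm can}$ uniformly on $[\beta_0,\infty)$ for every $\beta_0>0$. For fixed $\beta$, the one-particle marginal of the Gibbs state converges in trace norm to the unique minimizer in (2.2). Moreover,*
$$
0\le\chi^{\rm GP}_\alpha-\chi^{\rm can}(\beta)\le\beta^{-1}\log\operatorname{Tr}e^{-\beta A},\tag{2.3}
$$
*and the right-hand side decays exponentially in $\beta$. In particular, both iterated limits and the joint limit of $f_N(\beta)$ equal $\chi^{\rm GP}_\alpha$.*

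## 3. Background and motivation

### 3.1. Physical relevance of Theorems 2.2 and 2.4

The identity (1.4) says that the following square commutes. Theorem 2.2(iii) adds the diagonal, and it contains (1.4) because $\chi(\beta,\infty)=\chi^\otimes(\beta)$ by (1.2).
$$
\begin{array}{ccc}
-\mathbf F(\beta,N)/(\beta N)&\xrightarrow{\ \beta\to\infty\ }&\chi_N^\otimes\\
{\scriptstyle N\to\infty}\big\downarrow&\searrow&\big\downarrow{\scriptstyle N\to\infty}\\
\chi^\otimes(\beta)&\xrightarrow{\ \beta\to\infty\ }&\chi^{\rm GP}_{\alpha_{\rm B}}
\end{array}
$$
In (1.5), the term of order $1/\beta$ comes from the pinned start and the free end of each path. The term of order $1/N$ appears because a path does not interact with itself. The determinant is the contribution of Gaussian density fluctuations. It is smaller than $1$, so the error in part (i) is really of order one.

By superadditivity of entropy and Pinsker's inequality, part (i) also shows that the law of $k$ entire paths is within $C\sqrt{k/N}$ of $q^{\otimes k}$ in total variation, however large $\beta$ is.

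Theorem 2.4 gives the same diagram for the canonical ensemble model. In $d=3$ the true scattering length then replaces its Born approximation. This theorem gives no rate in $N$, and it does not concern the symmetrized trace or the thermodynamic limit.

### 3.2. Relevant remarks and existing literature

**Remark 3.1 (On the assumptions).** Compared with [AMV], we need neither continuity of $v$ and $W$ nor $v(|\cdot|)\in L^2$. That $D$ is open and contains the starting point is implicit there and explicit in [AK07].

**Remark 3.2 (Laplace asymptotics).** Determinant corrections for regular mean-field interactions are classical [Bol86, BB90]. For point particles with a fixed singular kernel, uniform bounds and determinant limits were obtained recently in [DG25, DJ26, DGR26, WZ26]. Section 4.4 shares the overall scheme of [DGR26, WZ26]: centre the interaction, split off a smooth positive definite part, and combine uniform integrability with a limit in the second Wiener chaos.

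Here, however, the particles are paths of unbounded length, the kernel tends to a Dirac mass, and $v$ need not be positive definite. The additional input is Corollary 4.5, which is uniform in $\beta$. Its proof uses smooth test functions in the manner of Pinelis [Pin94] and the corrector of Gordin [Gor69]. The subadditivity argument in Lemma 4.1 and the decoupling in Proposition 4.8 are standard tools; see [Che10] and [dlPG99].

**Remark 3.3 (Quantum gases at positive temperature).** The case $\beta=\infty$ of Theorem 2.4 is due to Lieb, Seiringer and Yngvason; see [LSSY05]. For distinguishable particles with an unscaled mean-field potential, where no scattering length arises, the analogue of (2.2) is known; see [LNR16, Section 3]. Bosons in the Gross–Pitaevskii limit at positive temperature are treated in [DSY19, DS20]. Section 5 uses Dyson's lemma and a variant of his trial function [Dys57]. It also uses the observation of Lieb and Seiringer [LS02] that scattering consumes kinetic energy only on a set of small volume.

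## 4. Proof of Theorem 2.2

Throughout, $\beta\ge1$, $n=\lceil\beta\rceil$ and $\tau=\beta/n\in[\frac12,1]$. The constants $c,C>0$ may change from line to line, but never depend on $\beta$ or $N$. We write $p_t$ for the heat kernel, $\mathbb E_x$ for Brownian motion started at $x$, and $\ell_t=\int_0^t\delta_{B_s}ds$.

Let $G_s=\Gamma(s/2)^{-1}\int_0^\infty t^{s/2-1}e^{-t}p_t\,dt$ be the kernel of $(1-\Delta)^{-s/2}$. For a finite signed measure $m$ and a function or measure $f$, put
$$
\|f\|_X=\|G_1*f\|_4,\qquad\|f\|_Y=\|G_{7/8}*f\|_4,\qquad\varepsilon(m)=\|m*G_{1/8}\|_1 .
$$
The inequalities of Young and Sobolev give
$$
\|f\|_X\le\|f\|_Y\le C\|f\|_2,\qquad\|m*f\|_X\le\varepsilon(m)\|f\|_Y.\tag{4.1}
$$
Write $e_N=w_N-g\delta_0$. Since $G_{1/8}\in L^1$,
$$
\lim_{N\to\infty}\varepsilon(e_N)=0,\qquad\lim_{\eta\downarrow0}\varepsilon(p_\eta-\delta_0)=0.\tag{4.2}
$$
From $\|p_t\|_2=Ct^{-d/4}$ we get
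$$
\sup_x\mathbb E_x\langle|f|,\ell_t\rangle\le Ct^{1-d/4}\|f\|_2.\tag{4.3}
$$
We also use Khas'minskii's lemma: if the left-hand side of (4.3) is at most $\frac12$, then $\sup_x\mathbb E_xe^{\langle|f|,\ell_t\rangle}\le2$.

### 4.1. Estimates for a single path

The first lemma explains the choice of norms: potentials need only be controlled in $X$, while occupation measures lie in the smaller space $Y$.

**Lemma 4.1.** *(a) If $V\in L^2$ and $\|V\|_X\le c$, then $\sup_x\mathbb E_xe^{|\langle V,\ell_\tau\rangle|}\le C$.*

*(b) $\sup_x\mathbb E_xe^{c\|\ell_\tau\|_Y}\le C$.*

*Proof.* (a) By (4.1), (4.3) and Fatou's lemma we may take $V$ to be a Schwartz function. Put $\psi=(1-\Delta)^{-1}V$. Since $4>d$, we have $\|\psi\|_\infty+\|\nabla\psi\|_4\le C\|V\|_X$. Itô's formula gives
$$
\langle V,\ell_\tau\rangle=\langle\psi,\ell_\tau\rangle+\psi(B_0)-\psi(B_\tau)+M_\tau,
$$
where $M$ is a martingale with quadratic variation $[M]_\tau=2\langle|\nabla\psi|^2,\ell_\tau\rangle$. By Cauchy–Schwarz, $\mathbb E_xe^{\pm M_\tau}\le(\mathbb E_xe^{2[M]_\tau})^{1/2}$. For small $c$ this is at most $\sqrt2$, by (4.3) and Khas'minskii's lemma.

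(b) The law of $\|\ell_t\|_Y$ does not depend on the starting point. Ordering the four time variables and using the Markov property, we obtain
$$
\mathbb E\|p_t*\ell_1\|_4^4\le4!\Big(\int_0^1p_{t+u}(0)du\Big)^3\le Ct^{-3/2}.
$$
Hence $\mathbb E\|\ell_1\|_Y\le C\int_0^\infty t^{7/16-1-3/8}e^{-t}dt<\infty$. The process $t\mapsto\|\ell_t\|_Y$ is therefore finite, non-decreasing and continuous.

Choose $a$ with $\mathbb P(\|\ell_1\|_Y\ge a)\le\frac12$. The triangle inequality and the strong Markov property, applied at the times when the process reaches $a,2a,\dots$, give $\mathbb P(\|\ell_1\|_Y\ge ka)\le2^{-k}$. ∎

A path that leaves the ball of radius $R$ either stays outside the ball of radius $R/2$ or oscillates by at least $R/2$. Consequently,
$$
\lim_{R\to\infty}\ \sup_{x,\ t\in[1/2,1]}\mathbb E_x\Big[e^{-\langle W,\ell_t\rangle};\ \sup_{s\le t}|B_s|>R\Big]=0.\tag{4.4}
$$

For $0\le U\in L^2$, let $\lambda_U$ be the lowest eigenvalue of $h+U$, and put
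$$
S_tf(x)=\mathbb E_x\big[e^{-\langle W+U-\lambda_U,\ell_t\rangle}f(B_t)\big],\qquad u_t=S_t1 .
$$
By the Feynman–Kac formula and monotone convergence, $S_t$ equals $e^{-t(h+U-\lambda_U)}$ on $L^2(D)$ and vanishes on $L^2(D^c)$. Its kernel is symmetric and bounded by $e^{t\lambda_U}p_t$.

Since $D$ is connected, $S_t$ is positivity improving on $L^2(D)$. So the normalized ground state $\phi_U$ is unique and a.e. positive on $D$. We use the version with $S_t\phi_U=\phi_U$ everywhere. The law $q_U$ is defined by
$$
dq_U=u_\beta(0)^{-1}e^{-\langle W+U-\lambda_U,\ell_\beta\rangle}\,d\mathbb P .
$$
*Until the end of Section 4.2, $U$ ranges over a compact set $\mathcal U\subset L^2$ of non-negative functions, and all constants are uniform over $\mathcal U$.*

**Lemma 4.2.** *We have $\lambda_U+\|\phi_U\|_1+\sup\phi_U\le C$, $\phi_U(0)\ge c$ and $c\phi_U\le u_t\le C$. There is $\kappa>0$ such that, for bounded $f$ and $t\ge0$,*
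$$
\sup_x\big|S_tf(x)-\phi_U(x)\langle\phi_U,f\rangle\big|\le Ce^{-\kappa t}\sup|f|.\tag{4.5}
$$
*For every $\delta>0$ there is $C_\delta$ with*
$$
u_\tau^{1/2}\le\delta+C_\delta\phi_U.\tag{4.6}
$$

*Proof.* First fix $U$. The operator $S_1$ is compact on $L^2$ and maps $L^1$ and $L^2$ boundedly into the bounded functions. Thus $S_2\mathbf 1_{\{|x|\le R\}}$ is compact on $L^\infty$. By (4.4), so is $S_2$, and by duality $S_2$ is compact on $L^1$.

Its generalized eigenfunctions in $L^1$ for non-zero eigenvalues are bounded, hence lie in $L^2$. Also, $1$ belongs to the spectrum on $L^\infty$, hence to that on $L^1$. It follows that $\phi_U\in L^1$, that $1$ is an algebraically simple eigenvalue, and that the remaining spectrum lies in a disc of radius less than $1$. This proves (4.5) in $L^\infty$, and one more application of $S_1$ gives it at every point. Moreover $\phi_U(0)=S_1\phi_U(0)>0$, because $0\in D$.

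For $a>0$ we have
$$
u_\tau\le\phi_U/a+S_\tau\mathbf 1_{\{|y|>R\}}+C\,\big|\{y\in D:|y|\le R,\ \phi_U(y)<a\}\big| .
$$
Take $R$ large and then $a$ small. This gives $u_\tau\le\delta^2/4+C_\delta\phi_U$, and (4.6) follows from $\sqrt s\le\delta/2+2s/\delta$.

By (4.3), for each $t$ the map $U\mapsto e^{-t\lambda_U}S_t$ is continuous in operator norm on $L^1$, on $L^2$ and on the bounded functions. Perturbation theory for a simple isolated eigenvalue shows that $\lambda_U$ is continuous in $U$, and that $\phi_U$ is continuous in $L^1$ and in the supremum norm. The estimates therefore hold locally uniformly in $U$, hence uniformly on $\mathcal U$. Finally, $u_t\ge\phi_U/\sup\phi_U$, and $u_t\le C$ by (4.5). ∎

**Lemma 4.3.** *We have $\|\rho_{q_U}-\phi_U^2\|_2\le C/\beta$. For $f\in L^2\cap L^\infty$ and $\bar f=f-\langle f,\phi_U^2\rangle$,*
$$
\beta\operatorname{Var}_{q_U}\langle f,\mu\rangle=2\int_0^\infty\langle\bar f\phi_U,S_r(\bar f\phi_U)\rangle\,dr+O_f(1/\beta).\tag{4.7}
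$$
*The first term on the right is continuous in $U$, and equals $\langle f,\mathcal Cf\rangle$ for $U=g\phi^2$.*

*Proof.* For $f\in L^2$ we have $E_{q_U}f(B_t)=S_t(fu_{\beta-t})(0)/u_\beta(0)$. For $t\le1$ this is bounded by $Ct^{-d/4}\|f\|_2$. For $t\ge1$, write $S_t=S_{t-1}S_1$ and apply (4.5) to $S_{t-1}$, $u_{\beta-t}$ and $u_\beta$. The result is
$$
E_{q_U}f(B_t)=\langle f,\phi_U^2\rangle+O\big((e^{-\kappa t}+e^{-\kappa(\beta-t)})\|f\|_2\big).
$$
Integrating over $t$ proves the first claim.

Now let $s<t$. Then $E_{q_U}[\bar f(B_s)\bar f(B_t)]=S_s\big(\bar fS_{t-s}(\bar fu_{\beta-t})\big)(0)/u_\beta(0)$. Apply (4.5) to $u_{\beta-t}$, $S_{t-s}$ and $S_s$ in turn, and use $\langle\phi_U,\bar f\phi_U\rangle=0$. The expression becomes
$$
\langle\bar f\phi_U,S_{t-s}(\bar f\phi_U)\rangle+O_f\big(e^{-\kappa t}+e^{-\kappa(s+\beta-t)}+e^{-\kappa(\beta-s)}\big).
$$
The errors have bounded integral over $0<s<t<\beta$, and the main term is $O_f(e^{-\kappa(t-s)})$. Together with the first claim this gives (4.7). Continuity follows by dominated convergence, and the last assertion from the spectral theorem. ∎

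### 4.2. Concentration uniformly in the temperature

Let $\mathbb B$ be one of the real spaces $\mathbb R$, $L^2$, $L^4$. Let $Z$ be a measurable $\mathbb B$-valued functional of a path on $[0,\tau]$. We write $Z_k$ for its value on the segment $[(k-1)\tau,k\tau]$, and $\bar Z_k=Z_k-E_{q_U}Z_k$.

**Lemma 4.4.** *Suppose that $\sup_x\mathbb E_x[e^{-\langle W,\ell_\tau\rangle+\|Z\|}]\le K$. There are $\theta_0$ and $C$, depending only on $K$, $W$ and $\mathcal U$, with the following property. If $\theta\le\theta_0$ and $\Psi:\mathbb B\to(0,\infty)$ is $C^2$ with $\|\Psi'\|\le\theta\Psi$ and $\|\Psi''\|\le\theta^2\Psi$, then*
$$
E_{q_U}\Psi\Big(y+\sum_{k=1}^n\bar Z_k\Big)\le e^{C\theta^2\beta}\,\Psi(y)\qquad\text{for all }y\in\mathbb B .
$$

*Proof.* Write $E=E_{q_U}$ and $\mathcal F_k=\sigma(B_s:s\le k\tau)$. Put $L_k=1/u_{\beta-k\tau}(B_{k\tau})$, which is a.s. finite and at least $c$. For a functional $\Phi$ of the segment $[k\tau,l\tau]$ and $t=(l-k)\tau$, the Markov property gives
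$$
E[\Phi\,|\,\mathcal F_k]=L_k\,\mathbb E_{B_{k\tau}}\big[e^{-\langle W+U-\lambda_U,\ell_t\rangle}\,\Phi\;u_{\beta-l\tau}(B_t)\big].\tag{4.8}
$$
In particular $EL_k\le u_{k\tau}(0)/u_\beta(0)\le C$.

*Step 1: a drift inequality.* By (4.8), Cauchy–Schwarz, (4.6) and $\phi_U\le Cu_t$,
$$
E\big[e^{\|Z_k\|/2}L_k\,|\,\mathcal F_{k-1}\big]\le CL_{k-1}\,u_\tau(B_{(k-1)\tau})^{1/2}\le C\delta L_{k-1}+C_\delta .
$$
With $\delta=1$ this gives $E\|Z_k\|\le C$. With $\delta$ small it then gives
$$
E\big[e^{\|\bar Z_k\|/2}L_k\,|\,\mathcal F_{k-1}\big]\le\tfrac12L_{k-1}+C.\tag{4.9}
$$

*Step 2: the corrector.* The $\mathbb B$-valued function
$$
f_l(x)=\mathbb E_x\big[e^{-\langle W+U-\lambda_U,\ell_\tau\rangle}Z\,u_{\beta-l\tau}(B_\tau)\big]
$$
is bounded by $C$. Let $z_l=\langle\phi_U,f_l\rangle/\|\phi_U\|_1$. Since $\langle\phi_U,u_t\rangle=\|\phi_U\|_1$, the function $\tilde f_l=f_l-z_lu_{\beta-(l-1)\tau}$ is bounded by $C$ and orthogonal to $\phi_U$. For $l>k$, (4.8) yields
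$$
E[Z_l\,|\,\mathcal F_k]-z_l=L_k\,(S_{(l-1-k)\tau}\tilde f_l)(B_{k\tau}).
$$
Applying (4.5) to linear functionals of $\tilde f_l$, we bound the norm of this by $CL_ke^{-\kappa(l-k)\tau}$. Taking expectations gives $\|EZ_l-z_l\|\le Ce^{-\kappa(l-k)\tau}$. Hence $\Gamma_k=\sum_{l>k}E[\bar Z_l|\mathcal F_k]$ satisfies
$$
\|\Gamma_k\|\le CL_k,\qquad\Gamma_0=\Gamma_n=0,\qquad\Gamma_{k-1}=E[\bar Z_k+\Gamma_k\,|\,\mathcal F_{k-1}].\tag{4.10}
$$

*Step 3: the recursion.* Let $\theta\le\frac14$ and $M_k=y+\sum_{l\le k}\bar Z_l$. Put
$$
a_k=E\Psi(M_k),\quad a_k^*=\max_{l\le k}a_l,\quad b_k=E[\Psi(M_k)L_k],\quad\tilde a_k=a_k+E[\Psi'(M_k)\Gamma_k].
$$
Since $\Psi(x+z)\le e^{\theta\|z\|}\Psi(x)$, (4.9) gives
$$
b_k\le E\big[\Psi(M_{k-1})e^{\|\bar Z_k\|/2}L_k\big]\le\tfrac12b_{k-1}+Ca_{k-1}.
$$
As $b_0\le Ca_0$, induction shows that all these terms are finite and at most $Ca_{k-1}^*$. By (4.10),
$$
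\tilde a_k-\tilde a_{k-1}=E\big[\Psi(M_k)-\Psi(M_{k-1})-\Psi'(M_{k-1})\bar Z_k\big]+E\big[(\Psi'(M_k)-\Psi'(M_{k-1}))\Gamma_k\big].
$$
Taylor's formula bounds this by $C\theta^2E[\Psi(M_{k-1})e^{\|\bar Z_k\|/2}L_k]\le C\theta^2a_{k-1}^*$.

For $\theta_0$ small we also have $|a_k-\tilde a_k|\le C\theta b_k\le\frac12a_k^*$. Thus $a_k^*\le2a_0+C\theta^2\sum_{l<k}a_l^*$, and Gronwall's lemma gives $a_k^*\le2a_0e^{C\theta^2k}$. Finally,
$$
a_n=\tilde a_n\le a_0\big(1+C\theta^2ne^{C\theta^2n}\big)\le a_0e^{2C\theta^2n}.\qquad∎
$$

**Corollary 4.5.** *Let the paths be independent with law $q_U$, and put $\nu_i=\mu_i-\rho_{q_U}$.*

*(a) If $V\in L^2$ and $\|V\|_X\le c$, then $Ee^{\beta\langle V,\nu_1\rangle}\le e^{C\beta\|V\|_X^2}$. Hence $\beta E\langle V,\nu_1\rangle^2\le C\|V\|_X^2$ for all $V\in L^2$.*

*(b) For $N\ge1$, $J\subset\{1,\dots,N\}$ and $t>0$,*
$$
P\Big(\big\|\tfrac1N\textstyle\sum_{j\in J}\nu_j\big\|_Y\ge t\Big)\le3e^{-cN\beta\min(t,t^2)} .
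$$

*(c) Fix $\eta>0$ and put $\xi_i=\sqrt\beta\,p_{\eta/2}*\nu_i$. Then $Ee^{c_\eta\|\xi_1\|_2^2}\le2$ for some $c_\eta>0$. If $P_r$ are finite rank orthogonal projections increasing to the identity of $L^2$, then $E\|(1-P_r)\xi_1\|_2^2\to0$ uniformly in $\beta$ and $U$.*

*Proof.* (a) Use Lemmas 4.1(a) and 4.4 with $Z=c\langle V,\ell_\tau\rangle/\|V\|_X$ and $\Psi(y)=e^{\theta y}$. The variance bound follows by expanding to second order.

(b) For $p\in\{2,4\}$, the function $\mathsf n(y)=(1+\|y\|_p^p)^{1/p}$ on $L^p$ satisfies $\|\mathsf n'\|\le1$ and $\|\mathsf n''\|\le3$. So $\Psi(y)=e^{\mathsf n(\theta y/2)}$ is admissible in Lemma 4.4, and $\Psi(y)\ge e^{\theta\|y\|_p/2}$.

Take $Z=cG_{7/8}*\ell_\tau\in L^4$, as Lemma 4.1(b) permits, and apply Lemma 4.4 to one path after another. This gives
$$
E\exp\Big(\tfrac c2\theta\beta\big\|\textstyle\sum_{j\in J}\nu_j\big\|_Y\Big)\le e^{1+C\theta^2N\beta}.
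$$
Now apply Markov's inequality and optimize over $\theta\le\theta_0$.

(c) The same argument applies to the bounded functional $Z=p_{\eta/2}*\ell_\tau\in L^2$. Since $\|p_{\eta/2}*\nu_1\|_2\le C_\eta$, the resulting tail bound is Gaussian for all $t$. This is the first claim.

Given $\Lambda>0$, take $Z=\Lambda(1-P_r)(p_{\eta/2}*\ell_\tau)$. Choose $R$ by (4.4) so that the paths leaving the ball of radius $R$ contribute at most $1$ to the hypothesis of Lemma 4.4. The set $\{p_{\eta/2}(\cdot-x):|x|\le R\}$ is compact in $L^2$, so $\|Z\|\le1$ on all other paths once $r$ is large. Lemma 4.4 then applies with $K=4$ and $\theta=\theta_0/\sqrt\beta$. It gives $E\|(1-P_r)\xi_1\|_2^2\le C\Lambda^{-2}$, with $C$ independent of $\Lambda$. ∎

### 4.3. The variational formula $\chi(\beta,N)$

Put $\mathscr M(q)=\beta^{-1}H(q|\mathbb P)+\langle W,\rho_q\rangle$, and let $\mathscr E_N(q)$ be the functional in (2.1). Write $q_*=q_{g\phi^2}$, and let $u^*_t$ be the corresponding function $u_t$.

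**Lemma 4.6.** *For $2\le N\le\infty$ and $\beta\ge1$, minimizers of (2.1) exist. The densities $\rho_q$ of all these minimizers, and all the $\rho_{q_*}$, lie in one compact set $\mathcal R\subset L^2$. Every minimizer satisfies $q=q_U$ with $U=w_N*\rho_q$, and*
$$
\chi(\beta,N)=\lambda_U-\beta^{-1}\log u_\beta(0)-\tfrac12\langle\rho_q,w_N*\rho_q\rangle.\tag{4.11}
$$

*Proof.* Suppose $\mathscr M(q)\le M$. Lemma 4.1(a), the Markov property and the entropy inequality give $\langle V,\rho_q\rangle\le M+C$ for Schwartz functions $V$ with $\|V\|_X\le c$. By duality, $\rho_q$ is bounded in $W^{1,4/3}$. This space embeds into $L^{12/5}$, and compactly into $L^2$ on balls. The bound $\langle W,\rho_q\rangle\le M$ makes the tails of $\rho_q$ uniformly small in $L^1$, hence in $L^2$ by interpolation. So these densities form a relatively compact subset of $L^2$, uniformly in $\beta\ge1$.

If $\mathscr M(q)<\infty$ and $0\le U\in L^2$, the definition of $q_U$ gives
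$$
\mathscr M(q)+\langle U,\rho_q\rangle=\beta^{-1}H(q|q_U)+\lambda_U-\beta^{-1}\log u_\beta(0).\tag{4.12}
$$
With Lemmas 4.2 and 4.3, this shows $\mathscr E_N(q_*)\le C$. So $q_*$ and all minimizers have $\mathscr M\le C$, which yields $\mathcal R$.

Along a minimizing sequence the densities $dq/d\mathbb P$ are uniformly integrable, so a subsequence converges weakly in $L^1(\mathbb P)$. The functional $\mathscr M$ is lower semicontinuous for this convergence, and the $\rho_q$ converge in $L^2$ by compactness. Hence the limit is a minimizer.

Let $q$ be a minimizer and $U=w_N*\rho_q$. By convexity of $\mathscr M$ and (4.12),
$$
0\le\mathscr E_N\big((1-t)q+tq_U\big)-\mathscr E_N(q)\le-t\beta^{-1}H(q|q_U)+O(t^2).
$$
Thus $q=q_U$, and (4.11) follows from (4.12). ∎

The convolution operators $w_N*$ are uniformly bounded on $L^2$ and converge strongly to $g$. From now on we therefore take for $\mathcal U$ the compact set $\{w_N*\rho:\rho\in\mathcal R,\ 2\le N\le\infty\}\cup\{g\phi^2\}$.

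**Lemma 4.7.** *As $N\to\infty$, $\chi(\beta,N)\to\chi(\beta,\infty)$ uniformly in $\beta\ge1$. As $\beta\wedge N\to\infty$, we have $\chi(\beta,N)\to\chi^{\rm GP}_{\alpha_{\rm B}}$, and minimizers satisfy $w_N*\rho_q\to g\phi^2$ in $L^2$. If $v$ has a second moment, then $\chi(\beta,N)$ equals the right-hand side of (1.5) for $N\ge N_0$.*

*Proof.* Taking $U=g\phi^2$ in (4.12) and completing the square, we obtain
$$
\mathscr E_N(q)=\chi^{\rm GP}_{\alpha_{\rm B}}-\frac{\log u_\beta^*(0)}\beta+\frac{H(q|q_*)}\beta+\frac g2\|\rho_q-\phi^2\|_2^2+\frac12\langle\rho_q,e_N*\rho_q\rangle.\tag{4.13}
$$
By compactness, $\omega_N=\sup_{\rho\in\mathcal R}|\langle\rho,e_N*\rho\rangle|$ tends to $0$. Clearly $|\chi(\beta,N)-\chi(\beta,\infty)|\le\omega_N$. Comparing a minimizer $q$ with $q_*$ in (4.13) and using Lemma 4.3 gives
$$
\big|\chi(\beta,N)-\chi^{\rm GP}_{\alpha_{\rm B}}\big|+\|\rho_q-\phi^2\|_2^2\le C(\beta^{-1}+\omega_N).
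$$
This proves the convergence statements.

Now assume a second moment. The Fourier transform of $v(|\cdot|)$ is even, so $|\hat v(k)-g|\le C\min(|k|,|k|^2)$. Also
$$
\hat e_N(k)=-g/N+(1-1/N)\big(\hat v(k/N)-g\big),
$$
and $\phi^2\in H^1$ because $\phi\in H^1\cap L^\infty$. Hence
$$
\|e_N*\phi^2\|_2\le C/N,\qquad\langle\phi^2,e_N*\phi^2\rangle=-gN^{-1}\|\phi\|_4^4+O(N^{-2}).
$$
By (4.5), $\log u^*_\beta(0)=\log(\phi(0)\|\phi\|_1)+O(e^{-\kappa\beta})$. Inserting $q=q_*$ in (4.13) now gives the upper bound in (1.5).

For the lower bound, let $q$ be a minimizer. Put $s=\|\rho_q-\phi^2\|_2\le C$ and $V=-\frac12e_N*(\rho_q+\phi^2)$. Then
$$
\tfrac12\langle\rho_q,e_N*\rho_q\rangle=\tfrac12\langle\phi^2,e_N*\phi^2\rangle-\langle V,\rho_q-\phi^2\rangle .
$$
We have $\|V\|_2\le C(N^{-1}+s)$. By (4.1), $\|V\|_X\le C(N^{-1}+\varepsilon(e_N)s)$, which is small for large $N$. The entropy inequality, Corollary 4.5(a) and Lemma 4.3 give
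$$
\langle V,\rho_q-\phi^2\rangle\le\frac{H(q|q_*)}\beta+C\|V\|_X^2+\frac C\beta\|V\|_2\le\frac{H(q|q_*)}\beta+\frac g2s^2+C(\beta^{-2}+N^{-2})
$$
for $N\ge N_0$. Substituting this in (4.13) finishes the proof. ∎

### 4.4. Fluctuations around the mean field

Fix a minimizer $q$ of (2.1), and put $\rho=\rho_q$ and $\nu_i=\mu_i-\rho$. In this subsection $E$ denotes expectation under $q^{\otimes N}$. For an even function $m\in L^1$, define
$$
\Xi(m)=\frac\beta{N-1}\sum_{i<j}\langle\nu_i,m*\nu_j\rangle .
$$
This variable is integrable and centred, because $\rho\in L^2$. Expanding $\mu_i=\rho+\nu_i$ in (1.1) and using (4.11), we get
$$
e^{-\mathscr K_{N,\beta}}\,d\mathbb P^{\otimes N}=e^{-\beta N\chi(\beta,N)}\,e^{-\Xi(w_N)}\,dq^{\otimes N}.\tag{4.14}
$$

As $M\to\infty$, $\Xi(w_N\wedge M)\to\Xi(w_N)$ a.s. and $\varepsilon(w_N\wedge M-w_N)\to0$. By Fatou's lemma, it thus suffices to prove the upper bounds (4.15) and (4.16) below for the truncations of $w_N$, with $q$ kept fixed. In their proofs we therefore treat $w_N$ as bounded, so that $w_N*\nu_j\in L^2$.

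**Proposition 4.8.** *There are $N_0$ and $C$ such that, for all $N\ge N_0$ and $\beta\ge1$,*
$$
Ee^{-2\Xi(w_N)}\le C.\tag{4.15}
$$

**Proof of Theorem 2.2 given Proposition 4.8.** By Jensen's inequality and (4.15), $1\le Ee^{-\Xi(w_N)}\le C$. By (4.14), the density of $\widehat{\mathbb P}_{N,\beta}$ with respect to $q^{\otimes N}$ then has second moment at most $C$, which bounds the relative entropy. This proves (i). Parts (iii) and (iv) follow from (i) and Lemma 4.7, since $2/(\beta N)\le\beta^{-2}+N^{-2}$.

For (ii), let $\beta\wedge N\to\infty$. The summands of $\Xi$ are orthogonal. Corollary 4.5(a), (4.1) and Corollary 4.5(b) with $N=1$ give
$$
E\big[\Xi(w_N-gp_\eta)^2\big]\le C\beta\,E\|(w_N-gp_\eta)*\nu_2\|_X^2\le C\,\varepsilon(w_N-gp_\eta)^2.\tag{4.16}
$$
By (4.2), this vanishes as $N\to\infty$ and then $\eta\downarrow0$.

For fixed $\eta$, in the notation of Corollary 4.5(c),
$$
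\Xi(gp_\eta)=\frac g{2(N-1)}\Big(\Big\|\sum_i\xi_i\Big\|_2^2-\sum_i\|\xi_i\|_2^2\Big).
$$
By Lemmas 4.3 and 4.7, the covariance operator of $\xi_1$ converges weakly to $\mathcal C_\eta=e^{\eta\Delta/2}\mathcal Ce^{\eta\Delta/2}$. Corollary 4.5(c) bounds the fourth moments, so Lyapunov's theorem applies to each projection $P_r$. The same corollary makes the complementary parts uniformly small in mean square. Hence $N^{-1/2}\sum_i\xi_i$ converges in law in $L^2$ to a centred Gaussian vector with covariance $\mathcal C_\eta$, and $N^{-1}\sum_i\|\xi_i\|_2^2\to\operatorname{Tr}\mathcal C_\eta$ in probability.

Fix an orthonormal basis and independent standard normal variables $\zeta_a$. For a symmetric Hilbert–Schmidt operator $T$, put $\mathcal I(T)=\sum_{a,b}T_{ab}(\zeta_a\zeta_b-\delta_{ab})$, which has variance $2\|T\|_{\rm HS}^2$. We have shown that $\Xi(gp_\eta)$ converges in law to $\frac g2\mathcal I(\mathcal C_\eta)$. Since $\mathcal C_\eta\to\mathcal C$ in Hilbert–Schmidt norm, (4.16) implies that $\Xi(w_N)$ converges in law to $\frac g2\mathcal I(\mathcal C)$.

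By (4.15), $e^{-\Xi(w_N)}$ is uniformly integrable. Therefore
$$
Ee^{-\Xi(w_N)}\longrightarrow\prod_a(1+gs_a)^{-1/2}e^{gs_a/2},
$$
and (ii) follows from (4.14). ∎

**Proof of Proposition 4.8.** Write $w=w_N$, $k=gp_\eta$ and $\varepsilon=\varepsilon(w-k)$. The parameter $\eta$ is chosen at the end.

*Step 1: decoupling the singular part.* For $\sigma\in\{\pm1\}^N$, let $I=\{i:\sigma_i=1\}$, let $J$ be its complement, and put
$$
\Xi_\sigma(m)=\frac\beta{N-1}\sum_{i<j}(1-\sigma_i\sigma_j)\langle\nu_i,m*\nu_j\rangle=\frac{2\beta}{N-1}\sum_{i\in I,\,j\in J}\langle\nu_i,m*\nu_j\rangle .
$$
The average of $\Theta_\sigma=\Xi(k)+\Xi_\sigma(w-k)$ over all $\sigma$ is $\Xi(w)$. By Jensen's inequality it suffices to bound $Ee^{-2\Theta_\sigma}$ uniformly in $\sigma$.

Let $\mathsf D=\frac g{2(N-1)}\sum_i\|\xi_i\|_2^2$. From $\|\sum_i\xi_i\|_2^2\ge0$ and $\|\sum_i\sigma_i\xi_i\|_2^2\ge0$ we get $\Xi(k)\ge-\mathsf D$ and $\Xi(k)-\Xi_\sigma(k)\ge-\mathsf D$. Hence
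$$
\Theta_\sigma\ge\max\{\Xi_\sigma(w-k),\,\Xi_\sigma(w)\}-\mathsf D .
$$
Put $Q=\|N^{-1}\sum_{j\in J}\nu_j\|_Y$. For any $Q_0\ge1$, Cauchy–Schwarz gives
$$
\big(Ee^{-2\Theta_\sigma}\big)^2\le Ee^{4\mathsf D}\Big(E\big[e^{-4\Xi_\sigma(w)};Q>Q_0\big]+E\big[e^{-4\Xi_\sigma(w-k)};Q\le Q_0\big]\Big).\tag{4.17}
$$

*Step 2: large $Q$.* Since $w\ge0$, we have $\langle\nu_i,w*\nu_j\rangle\ge-\langle w*\rho,\mu_i+\mu_j\rangle$. Thus $-\Xi_\sigma(w)\le2\beta\sum_i\langle w*\rho,\mu_i\rangle$.

Now $\|w*\rho\|_2\le C$ and $dq/d\mathbb P\le e^{C\beta}$. By (4.3), Khas'minskii's lemma applies on time intervals of a fixed small length. This gives $Ee^{-8\Xi_\sigma(w)}\le e^{C_1N\beta}$, where $C_1$ does not depend on $\eta$. By Cauchy–Schwarz and Corollary 4.5(b),
$$
E\big[e^{-4\Xi_\sigma(w)};Q>Q_0\big]\le\big(3e^{(C_1-cQ_0)N\beta}\big)^{1/2}\le\sqrt3,
$$
once we fix $Q_0=\max(1,C_1/c)$.

*Step 3: bounded $Q$.* Condition on the paths in $J$. Then
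$$
-4\Xi_\sigma(w-k)=\beta\sum_{i\in I}\langle V,\nu_i\rangle,\qquad V=-\frac8{N-1}(w-k)*\sum_{j\in J}\nu_j,
$$
and $\|V\|_X\le16\varepsilon Q$ by (4.1). If $\varepsilon Q_0$ is small, Corollary 4.5(a) yields
$$
E\big[e^{-4\Xi_\sigma(w-k)};Q\le Q_0\big]\le E\big[e^{C\varepsilon^2N\beta Q^2};Q\le Q_0\big].
$$
By Corollary 4.5(b), $P(Q\ge t)\le3e^{-cN\beta t^2/Q_0}$ for $t\le Q_0$. So the last expectation is bounded whenever $\varepsilon\le\varepsilon_0$, where $\varepsilon_0>0$ does not depend on $\eta$, $\beta$ or $N$. By (4.2), we can fix $\eta$ and $N_0$ such that $\varepsilon<\varepsilon_0$ for all $N\ge N_0$.

*Step 4: the diagonal.* Enlarge $N_0$ so that $2g/(N_0-1)\le c_\eta$. Jensen's inequality and Corollary 4.5(c) give
$$
Ee^{4\mathsf D}=\big(Ee^{2g\|\xi_1\|_2^2/(N-1)}\big)^N\le2^{4g/c_\eta}.
$$
All terms in (4.17) are now bounded. ∎

**Remark 4.9 (Symmetry of the ground product state).** By (4.11) and Lemma 4.3,
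$$
\chi(\beta,N)=\langle\phi_U,h\phi_U\rangle+\tfrac12\langle\phi_U^2,w_N*\phi_U^2\rangle+O(1/\beta).
$$
The main term is the energy per particle of $\phi_U^{\otimes N}$. Under the hypotheses of [AMV], (1.2) and Theorem 2.2(i) therefore show that, for $N\ge N_0$, the infimum $\chi_N^\otimes$ is unchanged if we require $h_1=\dots=h_N$. The symmetry of ground product states is raised as a question in [AK07].

## 5. Proof of Theorem 2.4

Let $\mathfrak s_N(r)$ be the infimum of $\int_{|x|<r}(|\nabla f|^2+\frac12\tilde v_Nf^2)$ over radial $f$ with $f=1$ on $|x|=r$.

We use two facts from [LSSY05, Appendix C]. First, if the potential cut off at $r$ has scattering length $a$, this infimum is $4\pi a/(1-a/r)$ for $d=3$ and $2\pi/\log(r/a)$ for $d=2$. Second, the scattering length of $v\mathbf 1_{[0,R]}$ converges to that of $v$ as $R\to\infty$. With $b_N=N^{-9/(4d)}$, scaling and Assumption 2.3 then give
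$$
\sup_{b_N\le r\le1}|N\mathfrak s_N(r)-4\pi\alpha|\to0,\qquad N\int_{|x|>b_N}\tilde v_N\to0,\qquad N^2b_N^d\to0.\tag{5.1}
$$
By the Golden–Thompson inequality, $\operatorname{Tr}e^{-th}<\infty$ for all $t>0$. We keep $\beta$ fixed until the last step, and constants may now depend on it.

**Upper bound.** First let $\gamma=\sum_at_a|\psi_a\rangle\langle\psi_a|$ have finite rank, with bounded orthonormal $\psi_a$ in the form domain of $h$. By (5.1) there is a radial $f$ with $0\le f\le1$, $f=1$ for $|x|\ge b_N$, and
$$
N\int\big(2|\nabla f|^2+\tilde v_Nf^2\big)\le8\pi\alpha+o(1).
$$
Put $F=\min_{i<j}f(x_i-x_j)$. Then $|\nabla F|^2\le2\sum_{i<j}|\nabla f(x_i-x_j)|^2$ a.e., and $F=1$ outside $\mathcal B=\{\min_{i<j}|x_i-x_j|<b_N\}$.

For $\mathbf a=(a_1,\dots,a_N)$, let $\Phi_{\mathbf a}=\bigotimes_i\psi_{a_i}$ and $t_{\mathbf a}=\prod_it_{a_i}$. Since the $\psi_a$ are bounded, we have uniformly in $\mathbf a$
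$$
\|F\Phi_{\mathbf a}\|_2^2\ge1-CN^2b_N^d=:z_N,\qquad\|\Phi_{\mathbf a}\nabla F\|_2^2\le CN,\qquad\|\mathbf 1_{\mathcal B}\nabla\Phi_{\mathbf a}\|_2^2\le CN^3b_N^d=o(N).
$$
For the last bound, sum over the pairs $i<j$ and integrate first over a member of the pair that is not differentiated.

The cross term in $\|\nabla(F\Phi_{\mathbf a})\|_2^2$ is thus $o(N)$. Let $E_{\mathbf a}=\langle F\Phi_{\mathbf a},\mathscr H_NF\Phi_{\mathbf a}\rangle$. From $\sum_{\mathbf a}t_{\mathbf a}|\Phi_{\mathbf a}|^2=\rho_\gamma^{\otimes N}$ and Young's inequality,
$$
\begin{aligned}
\sum_{\mathbf a}t_{\mathbf a}E_{\mathbf a}&\le N\operatorname{Tr}h\gamma+\tbinom N2\big\langle\rho_\gamma,(2|\nabla f|^2+\tilde v_Nf^2)*\rho_\gamma\big\rangle+o(N)\\
&\le N\big(\operatorname{Tr}h\gamma+4\pi\alpha\|\rho_\gamma\|_2^2+o(1)\big).
\end{aligned}\tag{5.2}
$$
Since $0\le F\le1$ and the $\Phi_{\mathbf a}$ are orthonormal, two applications of Jensen's inequality give
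$$
\operatorname{Tr}e^{-\beta\mathscr H_N}\ge\sum_{\mathbf a}\langle F\Phi_{\mathbf a},e^{-\beta\mathscr H_N}F\Phi_{\mathbf a}\rangle\ge z_N\sum_{\mathbf a}e^{-\beta E_{\mathbf a}/z_N}\ge z_N\exp\Big(N\mathsf S(\gamma)-\frac\beta{z_N}\sum_{\mathbf a}t_{\mathbf a}E_{\mathbf a}\Big).
$$
As $z_N\to1$, $\limsup_Nf_N(\beta)$ is at most the functional in (2.2) evaluated at $\gamma$.

For general $\gamma$, let $P_r$ project onto the first $r$ eigenfunctions of $h$, which are bounded, and put $\gamma_r=P_r\gamma P_r/\operatorname{Tr}(P_r\gamma)$. Then $\operatorname{Tr}h\gamma_r\to\operatorname{Tr}h\gamma$, and $\rho_{\gamma_r}\to\rho_\gamma$ in $L^2$ by Sobolev's inequality. Also $\liminf_r\mathsf S(\gamma_r)\ge\mathsf S(\gamma)$. Hence $\limsup_Nf_N(\beta)\le\chi^{\rm can}(\beta)$.

**Lower bound.** Let $\Gamma_N$ be the Gibbs state, $\gamma_N$ its one-particle marginal, and $E_N=N^{-1}\operatorname{Tr}\mathscr H_N\Gamma_N$. Subadditivity of entropy gives
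$$
f_N(\beta)\ge E_N-\beta^{-1}\mathsf S(\gamma_N).\tag{5.3}
$$
We have $\mathsf S(\gamma_N)\le\frac\beta2\operatorname{Tr}h\gamma_N+\log\operatorname{Tr}e^{-\beta h/2}$. With the upper bound, this shows $\operatorname{Tr}h\gamma_N\le E_N\le C$. So every subsequence has a further subsequence along which $\gamma_N\to\gamma$ in trace norm, and we work along one.

For $t>0$, the functional $t\operatorname{Tr}h\gamma-\mathsf S(\gamma)$ is a relative entropy up to a constant, hence lower semicontinuous. Letting $t\downarrow0$ yields $\limsup\mathsf S(\gamma_N)\le\mathsf S(\gamma)$. It remains to prove
$$
\liminf E_N\ge\operatorname{Tr}h\gamma+4\pi\alpha\|\rho_\gamma\|_2^2.\tag{5.4}
$$

*Step 1: Dyson's lemma.* Write $\Gamma_N=\sum_l|\Psi_l\rangle\langle\Psi_l|$ and regard $\Psi=(\Psi_l)_l$ as an $\ell^2$-valued function. Then $|\Psi|^2$ is a symmetric probability density, whose expectation we denote by $\mathsf E$. By permutation invariance,
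$$
E_N=\|\nabla_1\Psi\|_2^2+\langle W,\rho_{\gamma_N}\rangle+\tfrac12\,\mathsf E\sum_{j\ge2}\tilde v_N(x_1-x_j).
$$

Fix $\delta>0$ and put $R=(\delta/N)^{1/d}$, so that $b_N\le R/2$ for large $N$. Given $\mathbf y=(x_2,\dots,x_N)$, let $\Omega_{\mathbf y}=\bigcup_{j\ge2}B(x_j,2R)$. Its volume is at most $C\delta$. Let $J_{\mathbf y}$ be the set of $j\ge2$ such that $x_j$ has distance at least $2R$ from the other points of $\mathbf y$. The balls $B(x_j,R)$, $j\in J_{\mathbf y}$, are disjoint.

On such a ball, consider the square root of the spherical mean of $|\Psi(\cdot,\mathbf y)|^2$ around $x_j$. Its kinetic energy is at most that of $\Psi(\cdot,\mathbf y)$. Use it as a trial function for $\mathfrak s_N(r)$, and average over $r\in[R/2,R]$ with weight $r^{d-1}$. Let $k_R$ be the uniform probability density on $\{R/2<|x|<R\}$. Summing over $j\in J_{\mathbf y}$ and using (5.1), we obtain
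$$
E_N\ge\|\mathbf 1_{\{x_1\notin\Omega_{\mathbf y}\}}\nabla_1\Psi\|_2^2+\langle W,\rho_{\gamma_N}\rangle+(4\pi\alpha-o(1))\,\mathsf E\,m_{\mathbf y}(x_1),\tag{5.5}
$$
where $m_{\mathbf y}=N^{-1}\sum_{j\in J_{\mathbf y}}k_R(\cdot-x_j)$. Since the balls are disjoint, $m_{\mathbf y}\le C/\delta$.

*Step 2: the kinetic energy.* Let $\Pi$ project onto momenta of modulus at most $K$ in the first variable. Its norm from $L^2$ to $L^\infty$ is $CK^{d/2}$, so $\|\mathbf 1_{\{x_1\in\Omega_{\mathbf y}\}}\Pi\nabla_1\Psi\|_2^2\le C\delta K^d$. Apply $\|a\|^2\ge2\operatorname{Re}\langle a,b\rangle-\|b\|^2$ with $b=\Pi\nabla_1\Psi$. This gives
$$
\|\mathbf 1_{\{x_1\notin\Omega_{\mathbf y}\}}\nabla_1\Psi\|_2^2\ge\operatorname{Tr}(-\Delta\,\Pi\,\gamma_N)-C(\delta K^d)^{1/2}.\tag{5.6}
$$

*Step 3: the interaction.* We have $\|\nabla_1|\Psi|^2\|_1\le2\|\nabla_1\Psi\|_2\le C$. Replacing $m_{\mathbf y}$ by $p_\eta*m_{\mathbf y}$ in (5.5) therefore costs at most $C\sqrt\eta/\delta$. Moreover, $p_\eta*k_R\to p_\eta$ uniformly as $N\to\infty$.

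Let $I$ be the set of $i\in\{1,\dots,N\}$ such that $x_i$ has distance at least $2R$ from all other particles, and put $\varpi=N^{-1}\sum_{i\in I}\delta_{x_i}$. Then $I\setminus\{1\}\subset J_{\mathbf y}$. Restricting to the event $\{1\in I\}$ and using symmetry, we find
$$
\mathsf E\,m_{\mathbf y}(x_1)\ge\mathsf E\langle\varpi,p_\eta*\varpi\rangle-C\sqrt\eta/\delta-o(1).
$$
Here the $o(1)$ also contains the diagonal terms, which are at most $p_\eta(0)/N$.

By the inequalities of Hölder and Sobolev, the event $\{1\notin I\}=\{x_1\in\Omega_{\mathbf y}\}$ has probability at most $C\sqrt\delta\,(1+\|\nabla_1\Psi\|_2^2)\le C\sqrt\delta$. Since $0\le\hat p_\eta\le1$, every real $\varphi\in C_c(\mathbb R^d)$ satisfies
$$
\mathsf E\langle\varpi,p_\eta*\varpi\rangle\ge2\,\mathsf E\langle\varpi,p_\eta*\varphi\rangle-\|\varphi\|_2^2\ge2\langle\rho_{\gamma_N},p_\eta*\varphi\rangle-\|\varphi\|_2^2-C\|\varphi\|_\infty\sqrt\delta .
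$$

Insert these estimates and (5.6) into (5.5). Let $N\to\infty$, using $\rho_{\gamma_N}\to\rho_\gamma$ in $L^1$ and Fatou's lemma for the trap. Then let $\eta\downarrow0$, $\delta\downarrow0$ and $K\to\infty$, in this order. Taking the supremum over $\varphi$ proves (5.4).

By (5.3) and the upper bound, $f_N(\beta)\to\chi^{\rm can}(\beta)$, and every limit point of $\gamma_N$ minimizes (2.2). The minimizer is unique because $\mathsf S$ is strictly concave, so $\gamma_N$ converges.

**The zero temperature limit.** The choice $\gamma=|\phi\rangle\langle\phi|$ gives the first inequality in (2.3). For the second, use $\|\rho_\gamma\|_2^2\ge2\langle\phi^2,\rho_\gamma\rangle-\|\phi\|_4^4$. It shows that the functional in (2.2) is at least
$$
\chi^{\rm GP}_\alpha+\operatorname{Tr}A\gamma-\beta^{-1}\mathsf S(\gamma)\ge\chi^{\rm GP}_\alpha-\beta^{-1}\log\operatorname{Tr}e^{-\beta A}.
$$
The last term decays exponentially, since $A$ has a simple ground state at $0$ and a spectral gap.

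Each $f_N$ is non-decreasing in $\beta$, and $f_N(\infty)$ is the ground-state energy per particle. By (5.2) with $\gamma=|\phi\rangle\langle\phi|$, we have $\limsup_Nf_N(\infty)\le\chi^{\rm GP}_\alpha$. The matching lower bound follows from monotonicity and (2.3).

Set $\chi^{\rm can}(\infty)=\chi^{\rm GP}_\alpha$. Then $\chi^{\rm can}$ is continuous on $[\beta_0,\infty]$, by (2.3) and concavity in $1/\beta$. Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly. This completes the proof. ∎
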